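\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title{The second largest eigenvalue and the Euclidean distortion of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the least Euclidean distortion of every distance-regular graph, and show that it is attained by the standard representation for the second largest eigenvalue. This follows from an inequality between standard sequences that was conjectured by Cioab\u{a}, Gupta, Ihringer and Kurihara. We also determine the least distortion of every Cartesian product of distance-regular graphs.
\end{abstract}

\section{Introduction}

The subject of this paper is the least distortion $c_E(\Gamma)$ with which a distance-regular graph $\Gamma$ embeds in a Euclidean space. (Definitions are given in Section~2. The usual symbol is $c_2(\Gamma)$, but we keep $c_2$ for the intersection number.)

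The first example is the $D$-cube. Enflo \cite{enflo} showed that its least distortion is $\sqrt D$, so that its usual embedding cannot be improved. This embedding is the standard representation for the second largest eigenvalue. We will see that the same representation is optimal for all distance-regular graphs.

Let $\Gamma$ be distance-regular with diameter $D$ and distinct eigenvalues $\theta_0>\theta_1>\cdots>\theta_D$, and let $(u_i(\theta))_{i=0}^D$ be the standard sequence for $\theta$. For $0\le r\le D$ put
\[
F_r=\frac{1-u_r(\theta_1)}{1-u_1(\theta_1)},\qquad
M_r=\max_{1\le j\le D}\frac{1-u_r(\theta_j)}{1-u_1(\theta_j)}.
\]
Vallentin \cite{val} proved that $c_E(\Gamma)^2\ge D^2/M_D$. He showed that equality holds for Hamming graphs, Johnson graphs and strongly regular graphs, and conjectured that it always holds. Kobayashi and Kondo \cite{kk} determined the distortion of generalized polygons. Cioab\u{a}, Gupta, Ihringer and Kurihara \cite{cgik} disproved Vallentin's conjecture, by finding graphs in which the most contracted pairs are at distance $D-1$. Taking all distances into account, one has (see \cite{cgik})
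\begin{equation}\label{bounds}
\max_{1\le r\le D}\frac{r^2}{M_r}\ \le\ c_E(\Gamma)^2\ \le\ \max_{1\le r\le D}\frac{r^2}{F_r}.
\end{equation}
They conjectured that $M_r=F_r$ for every $r$, and proved this for several families. Our first result establishes their conjecture, in a strict form.

\begin{theorem}\label{main}
Let $\Gamma$ be a distance-regular graph with diameter $D\ge2$ and distinct eigenvalues $\theta_0>\theta_1>\cdots>\theta_D$. Then for all $r,j\in\{2,3,\ldots,D\}$,
\[
\frac{1-u_r(\theta_j)}{1-u_1(\theta_j)}<\frac{1-u_r(\theta_1)}{1-u_1(\theta_1)}.
\]
In particular, $M_r=F_r$ for $0\le r\le D$.
\end{theorem}

So the two bounds in (\ref{bounds}) always agree, and $c_E(\Gamma)$ can be read off from the intersection array. The strict inequality also restricts the optimal embeddings.

\begin{theorem}\label{dist}
Let $\Gamma$ be a distance-regular graph with diameter $D\ge2$ and second largest eigenvalue $\theta_1$. Then the following hold:
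\begin{description}
\item[$(i)$] $\displaystyle c_E(\Gamma)^2=\max_{D/2<r\le D}\ r^2\,\frac{1-u_1(\theta_1)}{1-u_r(\theta_1)}$,
\item[$(ii)$] the standard representation for $\theta_1$ has distortion $c_E(\Gamma)$,
\item[$(iii)$] every embedding with distortion $c_E(\Gamma)$ is an affine image of this representation.
\end{description}
\end{theorem}

\noindent\textbf{Remarks}: ($i$) The maximum cannot be replaced by the term $r=D$. For a Hadamard graph with valency $k$, the standard sequence for $\theta_1=\sqrt k$ is $(1,1/\sqrt k,0,-1/\sqrt k,-1)$, and the term $r=3$ exceeds the term $r=4$ exactly when $k>64$. These graphs are among the counterexamples in \cite{cgik}.

($ii$) It is further conjectured in \cite{cgik} that the maximum is attained at $r=D-1$ or $r=D$, and at $r=D$ unless $\Gamma$ is antipodal. We do not settle this. Theorem~\ref{dist} gives the first assertion for $D\le4$, and for every $D$ it reduces both assertions to properties of the single sequence $(u_i(\theta_1))$.\\

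Linial and Magen \cite{lm} studied the least distortion of products of cycles. Our last result treats arbitrary distance-regular factors.

\begin{theorem}\label{prod}
Let $\Gamma^1,\ldots,\Gamma^m$ be distance-regular graphs with diameters $D_1,\ldots,D_m\ge1$, and let $F^t_r$ be the number $F_r$ for $\Gamma^t$. Then their Cartesian product $\Gamma$ satisfies
\[
c_E(\Gamma)^2=\max\ \frac{(r_1+\cdots+r_m)^2}{F^1_{r_1}+\cdots+F^m_{r_m}},
\]
where the maximum is over all nonzero integer vectors $(r_1,\ldots,r_m)$ with $0\le r_t\le D_t$. If all factors are equal, then $c_E(\Gamma)=\sqrt m\,c_E(\Gamma^1)$.
\end{theorem}

Section~2 contains the definitions and the standard facts that we use. Subsection~3.1 gives a tool to bound a sequence from below by its last term, and Subsection~3.2 gives an identity for the vertices at distance $D$ from a given vertex. We combine the two in Section~4 to prove Theorem~\ref{main}. Theorem~\ref{dist} and Theorem~\ref{prod} are derived in Section~5.

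\section{Definitions and preliminaries}

Graphs are finite, simple and connected, and have at least two vertices. Our notation follows \cite{bcn}. We write $V$ for the vertex set of $\Gamma$, $n=|V|$, $d(x,y)$ for the distance, $D$ for the diameter, and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$.

An \emph{embedding} of $\Gamma$ is an injective map $f:V\to\R^N$, for some $N$. Its \emph{expansion} and \emph{contraction} are
\[
\max_{x\ne y}\frac{\|f(x)-f(y)\|}{d(x,y)}\qquad\mbox{and}\qquad\max_{x\ne y}\frac{d(x,y)}{\|f(x)-f(y)\|},
\]
and its \emph{distortion} is their product. The infimum of the distortion over all embeddings is $c_E(\Gamma)$. By the triangle inequality, the expansion equals the largest length $\|f(x)-f(y)\|$ of an edge $xy$.

The graph $\Gamma$ is \emph{distance-regular} if the number $p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$ depends only on $i$, $j$ and $h=d(x,y)$. In this case we put $c_i=p^i_{i-1,1}$, $a_i=p^i_{i1}$, $b_i=p^i_{i+1,1}$ (so $c_0=b_D=0$), $k_i=p^0_{ii}$ and $k=k_1$. We have $c_i+a_i+b_i=k$ and $k_hp^h_{ij}=k_ip^i_{hj}$; in particular $k_ib_i=k_{i+1}c_{i+1}$. Let $A_i$ be the $01$-matrix of the relation $d(x,y)=i$. Then $A_iA_j=\sum_hp^h_{ij}A_h$, and $A_1$ has exactly $D+1$ distinct eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$.

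By a \emph{sequence} we mean a vector $g=(g_0,\ldots,g_D)\in\R^{D+1}$. The all-ones sequence is $\one$, and $g\ge0$ means that all terms are nonnegative. Define the linear map $L$ by
\[
(Lg)_i=c_ig_{i-1}+a_ig_i+b_ig_{i+1}\qquad(0\le i\le D),
\]
where terms with index $-1$ or $D+1$ are omitted. Note that $L\one=k\one$. The \emph{standard sequence} for an eigenvalue $\theta$ is the unique sequence $u(\theta)$ with $Lu(\theta)=\theta u(\theta)$ and $u_0(\theta)=1$. It has $u_1(\theta)=\theta/k$.

\begin{lemma}[cf.\ {\cite[Section 4.1]{bcn}}]\label{std}
Let $\Gamma$ be a distance-regular graph, and let $E_j$ be the orthogonal projection onto the eigenspace of $\theta_j$, of dimension $m_j$. Then the following hold:
\begin{description}
\item[$(i)$] $A_iE_j=k_iu_i(\theta_j)E_j$ for $0\le i\le D$,
\item[$(ii)$] $E_j=\frac{m_j}{n}\sum_{i=0}^Du_i(\theta_j)A_i$,
\item[$(iii)$] the sequence $u(\theta_j)$, with its zero terms deleted, has exactly $j$ sign changes.
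\end{description}
\end{lemma}

The \emph{standard representation} for $\theta_j$ sends a vertex $x$ to $\sqrt{n/m_j}$ times column $x$ of $E_j$. By $(ii)$, the images of $x$ and $y$ are unit vectors with inner product $u_{d(x,y)}(\theta_j)$. Hence
\begin{equation}\label{cos}
-1\le u_i(\theta_j)\le1\qquad(0\le i,j\le D).
\end{equation}

\section{Some preliminary results}

From now on $u$ denotes the standard sequence $u(\theta_1)$. We first compare other sequences with $u$, and then average standard sequences over the last subconstituent.

\subsection{A tool to bound a sequence from below}

We use the discrete Wronskian, as in Sturm's comparison theory. Let $g$ be a sequence, and put $p=Lg-\theta_1g$ and
\[
W_i=k_ib_i(u_ig_{i+1}-u_{i+1}g_i)\quad(0\le i<D),\qquad W_{-1}=W_D=0.
\]
As $Lu=\theta_1u$ and $k_ic_i=k_{i-1}b_{i-1}$, we have
\[
k_iu_ip_i=k_i\bigl(u_i(Lg)_i-g_i(Lu)_i\bigr)=W_i-W_{i-1}\qquad(0\le i\le D).
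\]
Summing from either end gives
\begin{equation}\label{wr}
W_i=\sum_{j=0}^ik_ju_jp_j=-\sum_{j=i+1}^Dk_ju_jp_j\qquad(0\le i<D).
\end{equation}

The next lemma is well known (cf.\ \cite[Chapter 13]{god}). We include the short proof.

\begin{lemma}\label{mono}
We have $1=u_0>u_1>\cdots>u_D$ and $u_D<0$.
\end{lemma}

\begin{proof}
If $u_D=0$, then $Lu=\theta_1u$ gives successively $u_{D-1}=\cdots=u_0=0$, which is false. So by Lemma~\ref{std}~$(iii)$ we have $u_D<0$, and all positive terms of $u$ precede all negative terms. Take $g=\one$ in (\ref{wr}). Then $p=(k-\theta_1)\one$ and $W_i=k_ib_i(u_i-u_{i+1})$. Let $i<D$. Either $u_0,\ldots,u_i$ are all nonnegative, or $u_{i+1},\ldots,u_D$ are all nonpositive. As $u_0>0>u_D$, in both cases (\ref{wr}) gives $W_i>0$.
\end{proof}

\begin{lemma}\label{max}
Let $g$ be a sequence with $g_0=0$ such that $p=Lg-\theta_1g\ge0$. Then for $0\le i\le D$ the following hold:
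\begin{description}
\item[$(i)$] if $u_i\ge0$, then $g_i\ge0$, and the inequality is strict if also $i\ge2$ and $p_1>0$,
\item[$(ii)$] if $u_i<0$, then $g_i\ge\frac{u_i}{u_D}\,g_D$,
\item[$(iii)$] $g_i\ge\min\{0,g_D\}$.
\end{description}
\end{lemma}

\begin{proof}
By Lemma~\ref{mono}, the first sum in (\ref{wr}) shows that $W_j\ge0$ when $u_j\ge0$, and the second shows that $W_j\ge0$ when $u_j<0$. So $W_j\ge0$ for all $j$.

$(i)$ We use induction on $i$, starting from $g_0=0$. If $i\ge1$ and $u_i\ge0$, then $u_0,\ldots,u_{i-1}$ are positive, and
\[
u_{i-1}g_i=u_ig_{i-1}+\frac{W_{i-1}}{k_{i-1}b_{i-1}}\ge0.
\]
If also $i\ge2$ and $p_1>0$, then $W_{i-1}\ge k_1u_1p_1>0$, so $g_i>0$.

$(ii)$ For $i\le j<D$ we have $u_ju_{j+1}>0$, so $W_j\ge0$ means that $g_j/u_j\le g_{j+1}/u_{j+1}$. Hence $g_i/u_i\le g_D/u_D$. Now multiply by $u_i<0$.

$(iii)$ This follows from $(i)$ and $(ii)$, as $0<u_i/u_D\le1$ whenever $u_i<0$.
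\end{proof}

\subsection{An average over the last subconstituent}

Fix a vertex $x$ and a vertex $y\in\Gamma_D(x)$. Let $\pi_i=p^D_{Di}/k_D$ be the proportion of the vertices of $\Gamma_D(x)$ that are at distance $i$ from $y$. Then $\pi_i\ge0$ and $\sum_i\pi_i=1$.

\begin{lemma}\label{avg}
For every eigenvalue $\theta$ we have $\sum_{i=0}^D\pi_iu_i(\theta)=u_D(\theta)^2$.
\end{lemma}

\begin{proof}
Apply $A_D^2=\sum_ip^i_{DD}A_i$ to an eigenvector for $\theta$. By Lemma~\ref{std}~$(i)$,
\[
k_D^2u_D(\theta)^2=\sum_ik_ip^i_{DD}\,u_i(\theta)=k_D\sum_ip^D_{Di}\,u_i(\theta).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $D\ge2$ and fix an eigenvalue $\theta<\theta_1$. Put
\[
v=u(\theta),\qquad\varepsilon=\frac{\theta_1-\theta}{k-\theta_1}>0,\qquad g=v-u+\varepsilon(\one-u).
\]
Then $g_r=(1+\varepsilon)(1-u_r)-(1-v_r)$ and $1-v_1=(1+\varepsilon)(1-u_1)>0$. So the inequality in Theorem~\ref{main} says precisely that $g_r>0$ for $2\le r\le D$.

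We have
\begin{equation}\label{act}
(L-\theta_1I)v=-(\theta_1-\theta)v,\qquad(L-\theta_1I)\bigl(\varepsilon(\one-u)\bigr)=(\theta_1-\theta)\one.
\end{equation}
Together with (\ref{cos}), this gives
\begin{equation}\label{sub}
g_0=0,\qquad Lg-\theta_1g=(\theta_1-\theta)(\one-v)\ge0.
\end{equation}
So Lemma~\ref{max} applies to $g$. The main step is the case $r=D$, which we treat first.

\begin{proposition}\label{last}
With the above notation, $g_D>0$.
\end{proposition}

\begin{proof}
Suppose that $g_D\le0$. Put $\alpha=-v_D$ and $\beta=-u_D$, so that $\beta>0$ by Lemma~\ref{mono}. For all $i$ we have
\begin{equation}\label{vi}
v_i=g_i+(1+\varepsilon)u_i-\varepsilon.
\end{equation}
Taking $i=D$ gives $\alpha=-g_D+(1+\varepsilon)\beta+\varepsilon$, and hence
\begin{equation}\label{gap}
\alpha-\beta>\varepsilon.
\end{equation}
In particular $\alpha>0$. Also, $g_i\ge g_D$ for all $i$ by Lemma~\ref{max}~$(iii)$, and $u_i\ge u_D$ by Lemma~\ref{mono}. So (\ref{vi}) shows that $v_i\ge v_D$ for all $i$, that is, $v+\alpha\one\ge0$.

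This allows us to use Lemma~\ref{max} a second time, now to bound $v$ from above. Put
\[
h=u-v+\alpha\varepsilon(\one-u).
\]
Then $h_0=0$, and by (\ref{act}),
\[
Lh-\theta_1h=(\theta_1-\theta)(v+\alpha\one)\ge0.
\]
Moreover $h_D=\alpha-\beta+\alpha\varepsilon(1+\beta)>0$. Hence $h\ge0$ by Lemma~\ref{max}~$(iii)$. Averaging with the weights $\pi_i$, and applying Lemma~\ref{avg} to both $\theta_1$ and $\theta$, we find
\[
0\le\sum_{i=0}^D\pi_ih_i=\beta^2-\alpha^2+\alpha\varepsilon(1-\beta^2).
\]
Therefore $\alpha^2-\beta^2\le\alpha\varepsilon$. But (\ref{gap}) and $\beta>0$ give $\alpha^2-\beta^2=(\alpha-\beta)(\alpha+\beta)>\varepsilon\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $2\le r\le D$. If $u_r<0$, then $g_r\ge(u_r/u_D)g_D>0$ by Lemma~\ref{max}~$(ii)$ and Proposition~\ref{last}. If $u_r\ge0$, then $g_r>0$ by Lemma~\ref{max}~$(i)$, because the term with index $1$ of $Lg-\theta_1g$ is $(\theta_1-\theta)(1-\theta/k)>0$ by (\ref{sub}). This proves the strict inequality, and hence $M_r=F_r$ for $r\ge2$. Finally, $M_0=F_0=0$ and $M_1=F_1=1$.
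\end{proof}

\section{Proofs of Theorem~\ref{dist} and Theorem~\ref{prod}}

The passage from eigenvalues to distortion is the usual one, by comparing mean square distances (cf.\ \cite{enflo,lm,val,cgik}). We give the details, as we need the case of equality.

By Theorem~\ref{main}, every distance-regular graph satisfies
\begin{equation}\label{weak}
1-u_r(\theta_j)\le F_r\,\bigl(1-u_1(\theta_j)\bigr)\qquad(0\le r,j\le D).
\end{equation}
Here the cases $r\le1$ and $j\le1$, which include the case $D=1$, are equalities. The inequality is strict when $r,j\ge2$.

Let $\phi$ be the standard representation for $\theta_1$, divided by $\sqrt{2(1-u_1)}$. Then
\begin{equation}\label{phi}
\|\phi(x)-\phi(y)\|^2=F_{d(x,y)}\qquad(x,y\in V).
\end{equation}
By Lemma~\ref{mono}, $F_r>0$ for $r\ge1$. So $\phi$ is an embedding, and all its edges have length $1$.

\begin{proof}[Proof of Theorem~\ref{dist}]
Put $C=\max_{1\le r\le D}r^2/F_r$. By (\ref{phi}), the embedding $\phi$ has expansion $1$ and distortion $\sqrt C$. Let $s$ be the largest index with $s^2/F_s=C$. If $2s\le D$, then the triangle inequality along a geodesic of length $2s$ gives $F_{2s}\le4F_s$, so $(2s)^2/F_{2s}\ge C$, contrary to the choice of $s$. Hence $s>D/2$, and in particular $s\ge2$.

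Now let $f:V\to\R^N$ be any embedding, scaled to have expansion $1$, and let $\delta$ be its distortion. Let $\cE_r$ be the mean of $\|f(x)-f(y)\|^2$ over the $nk_r$ ordered pairs at distance $r$. Let $f_j$ be obtained by applying $E_j$ to each coordinate of $f$, and put $w_j=\frac2n\sum_x\|f_j(x)\|^2\ge0$. By Lemma~\ref{std}~$(i)$,
\[
\cE_r=\sum_{j=0}^Dw_j\bigl(1-u_r(\theta_j)\bigr).
\]
Every edge has length at most $1$, and the images of two vertices at distance $s$ are at least $s/\delta$ apart. So (\ref{weak}) gives
\begin{equation}\label{chain}
\frac{s^2}{\delta^2}\le\cE_s\le F_s\,\cE_1\le F_s.
\end{equation}
Hence $\delta^2\ge C$. This proves $(i)$ and $(ii)$.

If $\delta^2=C$, then equality holds throughout (\ref{chain}). As $s\ge2$, inequality (\ref{weak}) with $r=s$ is strict for $j\ge2$, so $w_j=0$ for all $j\ge2$. Thus $f=f_0+f_1$. The map $f_0$ is constant, and $f_1(x)=\sum_y(E_1)_{yx}f(y)$ is the image of column $x$ of $E_1$ under a linear map that does not depend on $x$. This proves $(iii)$.
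\end{proof}

\begin{proof}[Proof of Theorem~\ref{prod}]
A superscript $t$ refers to the factor $\Gamma^t$. Say that vertices $x=(x_1,\ldots,x_m)$ and $y=(y_1,\ldots,y_m)$ of $\Gamma$ have \emph{type} $\mathbf r=(r_1,\ldots,r_m)$ if $x_t$ and $y_t$ are at distance $r_t$ in $\Gamma^t$ for all $t$. Then $d(x,y)=\sum_tr_t$, and the edges of $\Gamma$ are the pairs whose type is a unit vector $\mathbf e_t$.

By (\ref{phi}), the embedding $x\mapsto(\phi^1(x_1),\ldots,\phi^m(x_m))$ gives every pair of type $\mathbf r$ squared distance $\sum_tF^t_{r_t}$. So it has expansion $1$, and the square of its distortion is the stated maximum.

Conversely, let $f$ be an embedding of $\Gamma$ with expansion $1$ and distortion $\delta$, and let $\cE_{\mathbf r}$ be the mean of $\|f(x)-f(y)\|^2$ over the pairs of type $\mathbf r$. The matrix of this relation is $A^1_{r_1}\otimes\cdots\otimes A^m_{r_m}$. Decomposing $f$ with the projections $E^1_{j_1}\otimes\cdots\otimes E^m_{j_m}$, we obtain numbers $w_{\mathbf j}\ge0$, indexed by $\mathbf j=(j_1,\ldots,j_m)$ and independent of $\mathbf r$, such that
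\[
\cE_{\mathbf r}=\sum_{\mathbf j}w_{\mathbf j}\Bigl(1-\prod_{t=1}^mu^t_{r_t}(\theta^t_{j_t})\Bigr).
\]
For $z,z'\in[-1,1]$ we have $1-zz'\le(1-z)+(1-z')$, so by induction $1-\prod_tz_t\le\sum_t(1-z_t)$ for $z_1,\ldots,z_m\in[-1,1]$. With (\ref{cos}) and (\ref{weak}), this gives
\[
\frac{(r_1+\cdots+r_m)^2}{\delta^2}\le\cE_{\mathbf r}\le\sum_{t=1}^mF^t_{r_t}\,\cE_{\mathbf e_t}\le\sum_{t=1}^mF^t_{r_t}
\]
for every $\mathbf r\ne0$. This proves the formula.

Finally, let all factors be equal, and put $C=c_E(\Gamma^1)^2$. By the case $m=1$, we have $r^2\le CF^1_r$ for all $r$, with equality for some $r=s\ge1$. Hence
\[
\Bigl(\sum_tr_t\Bigr)^2\le m\sum_tr_t^2\le mC\sum_tF^1_{r_t},
\]
with equality for $\mathbf r=(s,\ldots,s)$. So $c_E(\Gamma)^2=mC$.
\end{proof}

\end{document}
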